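\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\R{{\mathbb R}}
\def\S{{\mathcal S}}
\def\D{{\mathcal D}}
\def\Q{{\mathcal Q}}
\def\x{{\mathbf x}}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\e{\varepsilon}
\def\om{\omega}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$N$-body scattering in a repulsive potential]{Asymptotic completeness
for $N$-body Schr\"odinger operators with a repulsive potential}
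\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic completeness for any number of quantum particles in an
external potential that separates them exponentially fast. The wave operators
are unitary, so no cluster stays bound. The interactions may be large, may
depend on time in an arbitrary way, and need only decay slightly faster than
$1/\ln|x|$. We treat Lipschitz interactions in uniformly concave potentials,
and Coulomb interactions in quadratic potentials with an unstable direction. In
particular, every system of charged particles breaks up completely in every
electrostatic quadrupole field. The proof combines the logarithmic conjugate
operator of Bony, Carles, H\"afner and Michel with a Carleman estimate that
replaces compactness. In the quadratic case we also construct an exact
conjugate operator and compute the asymptotic velocities.
\end{abstract}
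\maketitle

\section{Introduction}

This paper deals with many-body scattering in an external field that drives the
particles apart. We show that every state eventually moves as if the particles
did not interact, whatever their number and whatever the size of the
interactions. Let $X$ be a Euclidean space and $(X^b)$ a finite family of
non-zero subspaces. We write $x^b$ for the orthogonal projection of $x$ on
$X^b$, and consider
\begin{equation}\label{eq:H}
H_0(t)=-\Delta+W(t,x)\quad;\quad H(t)=H_0(t)+V(t,x),\qquad
V(t,x)=\sum_bV_b(t,x^b).
\end{equation}
The basic example is
\begin{equation}\label{eq:phys}
\sum_{j=1}^N\Big(-\frac1{2m_j}\Delta_{\x_j}+w_j(t,\x_j)\Big)
+\sum_{i<j}V_{ij}(t,\x_i-\x_j),\qquad \x_j\in\R^d.
\end{equation}
Here $X=\R^{dN}$ has the squared norm $\sum 2m_j|\x_j|^2$, the index $b$ is a
pair $\{i,j\}$, and $X^b$ is the orthogonal complement of $\{\x_i=\x_j\}$.

For $W=0$ and time-independent pair potentials of size $|y|^{-\mu}$, asymptotic
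completeness is due to I.~M.~Sigal and A.~Soffer \cite{SS} and G.~M.~Graf
\cite{Gr} when $\mu>1$, and to J.~Derezi\'nski \cite{De} when $\mu>\sqrt3-1$.
Constant electric fields were treated by T.~Adachi and H.~Tamura \cite{AT} and
by I.~Herbst, J.~S.~M{\o}ller and E.~Skibsted \cite{HMS}. In such a field,
particles with the same ratio of charge to mass can still travel as a bound
cluster. For constant magnetic fields see \cite{GL}. If the interactions depend
on time, even periodically, the loss of energy conservation is a serious
obstacle for $N\ge3$; see \cite{Sk}.

For repulsive potentials, the published results known to us concern the one-body
problem. J.-F.~Bony, R.~Carles, D.~H\"afner and L.~Michel \cite{BCHM} proved
completeness for $W=-|x|^\alpha$, $0<\alpha\le2$, and for non-degenerate
quadratic forms with a negative direction. K.~Itakura \cite{It} developed a
stationary theory. Exponential growth also occurs for one particle in a periodic
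magnetic field \cite{Ko,Kw}. The main observation of \cite{BCHM} for
$W=-|x|^2$ is the following. The classical flow expands $\xi+x$ and contracts
$\xi-x$. Hence
\begin{equation}\label{eq:alpha}
\alpha(x,\xi)=\ln\<\xi+x\>-\ln\<\xi-x\>,\qquad \<x\>=(1+|x|^2)^{1/2},
\end{equation}
is the symbol of a conjugate operator with bounded commutator, and distances
should be measured by $\ln\<x\>$. The perturbation only adds a compact term to
the Mourre estimate.

In \eqref{eq:H} the perturbation is not relatively compact, since $V_b$ is
constant along $(X^b)^\perp$. Moreover a classical cluster can stay forever at
the bottom of a well of $V$. Its break-up is a tunnelling effect, which the sign
of a Poisson bracket does not detect.

We now state our assumptions. The potential $W$ is real, all $\d_x^\gamma W$ are
continuous on $\R\times X$, and
\begin{equation}\label{eq:W}
|\d_x^\gamma W(t,x)|\le C_\gamma\<x\>^{\max(2-|\gamma|,0)}.
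\end{equation}
Each $V_b$ is real and measurable, and
\begin{equation}\label{eq:V}
|V_b(t,y)|\le C\rho_b(y),\qquad
|V_b(t,y)-V_b(t,y')|\le C|y-y'|\rho_b(y)\rho_b(y').
\end{equation}
Here either $\rho_b=1$, and we call $V_b$ \emph{regular}, or $\dim X^b\ge3$ and
$\rho_b(y)=1+|y|^{-1}$. The second case contains the Coulomb potential. The
short range condition is
\begin{equation}\label{eq:SR}
\int_0^\infty v_b(e^s)\,ds<\infty,\qquad
v_b(r)=\sup_{t\in\R,\ |y|\ge r}|V_b(t,y)|.
\end{equation}
It holds if $V_b=O((\ln|y|)^{-1-\e})$, and in particular for any power decay.

\begin{defin}\label{def:rep}
Let $Z\ne\{0\}$ be a subspace of $X$, and let $z$ be the projection of $x$ on
$Z$. We say that $Z$ is \emph{repulsive} if, for some $c,C>0$ and all $(t,x)$,
\begin{equation}\label{eq:rep}
-z\cdot\nabla_zW(t,x)\ge c|z|^2-C,\qquad |\nabla_zW(t,x)|\le C\<z\>.
\end{equation}
\end{defin}

When $W=x\cdot Qx$, with $Q$ a constant symmetric matrix, we denote by $X_-$ the
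sum of the eigenspaces of $Q$ with negative eigenvalue. The propagators of
$H_0(t)$ and $H(t)$ are denoted by $U_0(t,s)$ and $U(t,s)$; see
Section~\ref{sec:dyn}. Our main result is the following.

\begin{theo}[Asymptotic completeness]\label{th:ac}
Assume \eqref{eq:W}, \eqref{eq:V}, \eqref{eq:SR} and one of the following
conditions:
\begin{itemize}
\item[(i)] every $V_b$ is regular, and every $X^b$ contains a repulsive subspace;
\item[(ii)] $W=x\cdot Qx$, and no $X^b$ is orthogonal to $X_-$.
\end{itemize}
Then the wave operators
\begin{equation*}
\Omega^\pm=\slim_{t\to\pm\infty}U(0,t)U_0(t,0)
\end{equation*}
exist and are unitary on $L^2(X)$.
\end{theo}

Thus there is no bound state, and the only scattering channel is the one in which
all particles are free. No smallness, sign, periodicity or spectral assumption is
made on $V$. In the physical setting we obtain:

\begin{cor}\label{cor:phys}
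The conclusion of Theorem~\ref{th:ac} holds for \eqref{eq:phys}, with any $N$ and
any masses, in each of the following cases:
\begin{itemize}
\item[(a)] $d=3$, $V_{ij}=q_iq_j/|\x_i-\x_j|$ and $w_j=q_j\Phi$, where all
$q_j\neq0$ and $\Phi$ is a non-zero harmonic quadratic form;
\item[(b)] each $w_j$ is a time-independent quadratic form that takes a negative
value, and the $V_{ij}$ satisfy \eqref{eq:V} and \eqref{eq:SR};
\item[(c)] $w_j=m_j\Phi(t,\x_j)$, where $\Phi$ satisfies \eqref{eq:W} and
$\nabla^2\Phi\le-c<0$, and the $V_{ij}$ are regular and satisfy \eqref{eq:SR}.
\end{itemize}
\end{cor}

Case (a) is a quantum form of Earnshaw's theorem: a quadrupole field, however
weak, ionizes every atom and molecule completely. Case (b) contains Coulomb
systems in the potential $-\om^2\sum m_j|\x_j|^2$.

To prove Theorem~\ref{th:ac}, we look at one pair at a time and regard all the
other variables as parameters. Of the other interactions we keep only the fact
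that they exert a bounded force on this pair. This turns out to be enough for a
local decay estimate in the position variable $\ln\<z\>$.

\begin{theo}[Local decay]\label{th:ld}
Assume \eqref{eq:W} and \eqref{eq:V}, with every $V_b$ regular. If $Z$ is
repulsive, then
\begin{equation*}
\sup_{\Lambda\ge1}\int_\R\big\|\one_{\{\Lambda\le\<z\>\le2\Lambda\}}
U(t,0)\psi\big\|^2dt\le C\|\psi\|^2,\qquad \psi\in L^2(X).
\end{equation*}
The constant depends only on $\dim Z$, on the constants in \eqref{eq:rep}, on
$\sup|\d_z^\gamma W|$ for finitely many $|\gamma|\geq2$, and on
$\sup|\nabla_zV|$.
\end{theo}

No decay of $V$ is assumed here. The proof has two parts. The first is a Mourre
estimate for a bounded function of the symbol \eqref{eq:alpha}, taken in the
variables of $Z$. It shows that the region $|z|\sim\Lambda$ carries a bounded
amount of time-integrated mass, up to an error smaller than any power of
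$\Lambda$ times the mass elsewhere. The second is a Carleman estimate, which
bounds the mass in $|z|\le\Lambda$ by the mass in $|z|\sim\Lambda$ with only a
polynomial loss. The weighted virial identity behind it goes back to R.~Froese
and I.~Herbst \cite{FH}. The scheme of matching a Carleman estimate with an
exterior estimate is borrowed from N.~Burq \cite{Bu} and F.~Cardoso and G.~Vodev
\cite{CV}.

For quadratic $W$ we can do more. The expanding half of \eqref{eq:alpha} has an
exact counterpart for the interacting system, which is an asymptotic observable
in the spirit of \cite{DG}. It allows us to include Coulomb singularities, and
particles with different rates of escape.

\begin{theo}[Asymptotic velocity]\label{th:av}
Let $W=x\cdot Qx$ with $X_-\ne\{0\}$, and assume \eqref{eq:V}.
\begin{itemize}
\item[(i)] Let $Y$ be a subspace not orthogonal to $X_-$, and $\pi_Y$ the
orthogonal projection on $Y$. Let $\om(Y)$ be the largest $\om>0$ such that
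$\ker(Q+\om^2)$ is not orthogonal to $Y$. For every bounded continuous function
$J$,
\begin{equation*}
\slim_{t\to+\infty}U(0,t)J\Big(\frac{\ln\<\pi_Yx\>}t\Big)U(t,0)=J(2\om(Y)).
\end{equation*}
\item[(ii)] If $V$ does not depend on $t$, there is a self-adjoint operator $A$
such that $e^{itH}Ae^{-itH}=A+t$ for all $t$. In particular the spectrum of $H$
is $\R$ and is purely absolutely continuous.
\end{itemize}
\end{theo}

\begin{rema}
The geometric condition in Theorem~\ref{th:ac} cannot be dropped: if there is a
single interaction, $X^b\subset\ker Q$ and $-\Delta+V_b$ has a bound state, then
this state defines a second channel. Already for one particle, the wave operators
may fail to exist for potentials of size $1/\ln|x|$; see \cite{Is}. On the other
hand, we need the regularity \eqref{eq:V}, which is not required in \cite{BCHM}.
We allow singular interactions only when $W$ is quadratic, and we prove nothing
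about the $N$-body problem for $W=-|x|^\alpha$ with $\alpha<2$.
\end{rema}

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec:elem} constructs the dynamics and proves the Carleman
estimate.
\item Section~\ref{sec:mourre} introduces the conjugate operator and proves the
Mourre estimate.
\item Section~\ref{sec:ac} contains the proofs of Theorem~\ref{th:ld} and of
Theorem~\ref{th:ac} in case (i).
\item Section~\ref{sec:av} constructs the asymptotic observables for quadratic
$W$ and proves Theorem~\ref{th:av}.
\item Section~\ref{sec:quad} treats case (ii) of Theorem~\ref{th:ac}, and
Corollary~\ref{cor:phys}.
\end{itemize}

\section{Elementary properties}\label{sec:elem}

From now on \eqref{eq:W} and \eqref{eq:V} hold, and either every $V_b$ is regular
or $W=x\cdot Qx$. We set $\rho=1+\sum|x^b|^{-1}$, where the sum runs over the
interactions that are not regular. Then
\begin{equation}\label{eq:Vrho}
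|V(t,x)|\le C\rho(x),\qquad |V(t,x)-V(t,x')|\le C|x-x'|\rho(x)\rho(x').
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(X)$ and $\nn{\cdot}$ for the norm of
$L^2(\R\times X)$. We also set $D=-i\nabla$ and
\begin{equation*}
P_0=i\d_t-H_0(t),\qquad P=i\d_t-H(t),
\end{equation*}
and we let these operators act in the sense of distributions.

\subsection{The dynamics}\label{sec:dyn}

Under \eqref{eq:W}, $H_0(t)$ generates a unitary propagator $U_0(t,s)$, and
$t\mapsto U_0(t,s)\varphi$ is $C^1$ with values in $\S(X)$ for $\varphi\in\S(X)$;
see \cite{Fu,Ya1}. Suppose that $v$ and $P_0v$ belong to $L^2(\R\times X)$.
Testing against these solutions gives
\begin{equation}\label{eq:duh}
i\d_t\big(U_0(0,t)v(t)\big)=U_0(0,t)(P_0v)(t).
\end{equation}
So Duhamel's formula holds for $v$, and $(P_0v,w)=(v,P_0w)$ for any two such
functions.

The singularities are controlled by a smoothing estimate of Kato--Yajima type
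\cite{KY}. Many-body Strichartz estimates of the same kind are proved in
\cite{Ya2}.

\begin{lem}\label{lem:KY}
There are $t_0,C>0$, depending only on $\dim X$, with the following property. If
$W=x\cdot Qx$, $\|Q\|\le\nu^2$ and $\dim X^b\ge3$, then
\begin{equation*}
\int_{|t|\le t_0/\nu}\big\||x^b|^{-1}e^{-itH_0}f\big\|^2dt\le C\|f\|^2.
\end{equation*}
\end{lem}

\begin{proof}
By scaling we may take $\nu=1$. Let $m=\dim X^b$ and
$\mathcal K=L^2((X^b)^\perp)$. For small $t\neq0$, Mehler's formula gives the
kernel of $e^{-itH_0}$ as
\begin{equation*}
c_t\exp i\big(x\cdot G_tx+x'\cdot G_tx'-x\cdot S_t^{-1}x'\big),\qquad
S_t=Q^{-1/2}\sin(2tQ^{1/2})=2t\big(1+O(t^2)\big),
\end{equation*}
where $G_t$ is real and $|c_t|\le C|t|^{-\dim X/2}$. Freeze $x^b$ and $x'^b$. The
resulting operator on $\mathcal K$ is $c_t$ times a Fourier transform, composed
with unimodular multiplications. The matrix of this Fourier transform is the
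compression of $S_t^{-1}$ to $(X^b)^\perp$, which equals $(2t)^{-1}(1+O(t^2))$.
By Plancherel's theorem, the operator has norm at most $C|t|^{-m/2}$. Hence
$e^{-itH_0}$ maps $L^1(X^b;\mathcal K)$ to $L^\infty(X^b;\mathcal K)$ with this
bound.

We now use \cite[Theorem~10.1]{KT}. It states that if the operators $T(t)$, from
a Hilbert space to $B_0^*$, are uniformly bounded, and
$\|T(t)T(s)^*\|_{B_1\to B_1^*}\le C|t-s|^{-\sigma}$ with $\sigma>1$, then
$f\mapsto T(t)f$ is bounded into $L^2(\R;B^*)$, where $B=(B_0,B_1)_{1/\sigma,2}$.
Take $T(t)=\one_{\{|t|\le t_0\}}e^{-itH_0}$, $B_0=L^2(X^b;\mathcal K)$,
$B_1=L^1(X^b;\mathcal K)$ and $\sigma=m/2$. Then $B$ is the Lorentz space
$L^{2m/(m+2),2}(X^b;\mathcal K)$. Since $|y|^{-1}\in L^{m,\infty}(X^b)$,
multiplication by $|x^b|^{-1}$ maps $L^2(X)$ to $B$. The lemma follows by duality.
\end{proof}

\begin{lem}\label{lem:U}
There is a unique unitary propagator $U(t,s)$ such that $\psi(t)=U(t,s)\psi$ is
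continuous in $L^2(X)$, $\rho\psi(\cdot)\in L^2_{\rm loc}(\R;L^2(X))$, and
$P\psi(\cdot)=0$. Uniformly in $s$,
\begin{equation}\label{eq:KYU}
\int_s^{s+1}\big(\|\rho U_0(t,s)\psi\|^2+\|\rho U(t,s)\psi\|^2\big)dt
\le C\|\psi\|^2.
\end{equation}
\end{lem}

\begin{proof}
The bound for $U_0$ follows from Lemma~\ref{lem:KY}, or is trivial if $\rho=1$.
Let $I$ be an interval with $|I|\le1$. By Minkowski's inequality, the Duhamel
integral is bounded from $L^1(I;L^2)$ to the space with norm
$\sup_I\|v(t)\|+\|\rho v\|_{L^2(I\times X)}$. Moreover
$\|Vv\|_{L^1(I;L^2)}\le C|I|^{1/2}\|\rho v\|_{L^2(I\times X)}$. So Duhamel's
equation is solved by contraction on intervals of a fixed length. The norm is
conserved by \eqref{eq:duh}, since $V$ is real.
\end{proof}

If $W$ and $V$ do not depend on $t$, then $U(t,0)$ is a unitary group, and $H$
denotes its generator.

\begin{lem}\label{lem:KY2}
Let $W=x\cdot Qx$, let $z$ be the projection of $x$ on a subspace, and let
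$\kappa\ge0$. If $v$, $\rho v$ and $f=(P+\kappa^2|z|^2)v$ belong to
$L^2(\R\times X)$, then
\begin{equation*}
\nn{\rho v}^2\le C\,\nn{v}\big((1+\kappa)\nn{v}+\nn{f}\big),
\end{equation*}
with $C$ independent of $\kappa$.
\end{lem}

\begin{proof}
Let $f_0=f+Vv=(P_0+\kappa^2|z|^2)v$. We apply Lemma~\ref{lem:KY} to the potential
$W-\kappa^2|z|^2$, with $\nu=C(1+\kappa)$. Cut $\R$ into intervals $I$ of length
$\delta\le t_0/\nu$. In each of them, use Duhamel's formula from a time $s$ such
that $\|v(s)\|^2\le\delta^{-1}\|v\|^2_{L^2(I\times X)}$. Summing over $I$, we get
$\nn{\rho v}^2\le C(\delta^{-1}\nn{v}^2+\delta\nn{f_0}^2)$. Choose
$\delta=\min(t_0/\nu,\nn{v}/\nn{f_0})$. Finally use
$\nn{f_0}\le\nn{f}+C\nn{\rho v}$, and absorb the last term.
\end{proof}

\subsection{Absence of trapped states}

The next estimate says that no approximate solution stays localized in $z$. It
plays the role that the absence of eigenvalues plays in one-body theory.

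\begin{prop}\label{prop:carl}
Let $Z$ be repulsive. There is $C>0$ such that
\begin{equation}\label{eq:carl}
\nn{\<z\>u}+\nn{\nabla_zu}\le C\,\nn{\<z\>Pu}
\end{equation}
whenever $\<z\>u$, $\nabla_zu$, $\rho u$ and $\<z\>Pu$ belong to
$L^2(\R\times X)$.
\end{prop}

\begin{proof}
Cutting $u$ off at $\<z\>\sim L$ produces a commutator whose product with $\<z\>$
is bounded by $C(|\nabla_zu|+|u|)\one_{\{\<z\>\ge L\}}$. So we may assume that $z$
is bounded on the support of $u$. We set $k=\dim Z$ and
$\D=z\cdot\nabla_z+k/2$, and we write $\dot f=z\cdot\nabla_zf$. For real $f$,
\begin{equation}\label{eq:ipp}
-2\re(fv,\D v)=\iint\dot f\,|v|^2\,dx\,dt.
\end{equation}

\smallskip
\noindent{\bf First step.} We choose the weight. For $\e\in\,]0,1]$ small and then
$R$ large, let
\begin{equation*}
\mu(z)=\e\ln\big(1+R^3\<z\>^{-3}\big),\qquad \lambda=\e\ln R.
\end{equation*}
The constants below do not depend on $\e$ or $R$ unless we say so. As a function
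of $\ln\<z\>$, $\mu$ has derivative at most $3\min(\e,\mu)$ in absolute value, and
$|\dot\mu|+|\ddot\mu|\le C\e$. By distinguishing the cases $\<z\>^2\le R$ and
$\<z\>^2\geq R$, we see that $\lambda\le\mu+\<z\>^2$.

Let $\phi$ be the radial function on $Z$ with $\phi(0)=0$ and $\nabla\phi=\mu z$.
Since $\mu\le\e R^3\<z\>^{-3}$, both $\phi$ and $\nabla\phi$ are bounded. Set
$v=e^\phi u$ and $g=e^\phi Pu$. Then
\begin{equation}\label{eq:conj}
g=Pv+\mu^2|z|^2v-2\mu\D v-\dot\mu v.
\end{equation}
It suffices to prove that $\Q\le C_{\e,R}\nn{\<z\>g}^2$, where
\begin{equation*}
\Q=\nn{\nabla_zv}^2+\nn{\mu^{1/2}\D v}^2+\nn{\<z\>v}^2+\lambda\nn{v}^2.
\end{equation*}

\smallskip
\noindent{\bf Second step.} We use the virial identity. By \eqref{eq:conj},
$P_0v\in L^2$. We have $[P_0,\D]=2\Delta_z+\dot W$, and therefore
\begin{equation*}
-2\re(P_0v,\D v)=2\nn{\nabla_zv}^2-\iint\dot W|v|^2.
\end{equation*}
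To justify this, mollify $v$ in $z$ and use the symmetry of $P_0$ noted after
\eqref{eq:duh}. The commutator of $W$ with the mollifier tends to zero, because
$\nabla_zW$ is bounded when $z$ is. With \eqref{eq:ipp} and \eqref{eq:conj} we
obtain
\begin{equation}\label{eq:vir}
\begin{split}
-2\re(g,\D v)={}&2\nn{\nabla_zv}^2+4\nn{\mu^{1/2}\D v}^2+2\re(Vv,\D v)\\
&+\iint\big(-\dot W+2\mu(\mu+\dot\mu)|z|^2-\ddot\mu\big)|v|^2.
\end{split}
\end{equation}
For small $\e$, \eqref{eq:rep} shows that the last bracket is at least
$(\mu^2+c/2)|z|^2-C$. Next, $\operatorname{div}(\mu z)=k\mu+\dot\mu$, so that
\begin{equation*}
\iint(k\mu+\dot\mu)|v|^2\le\nn{\nabla_zv}^2+\nn{\mu|z|v}^2.
\end{equation*}
Since $\lambda\le\mu+\<z\>^2$, this gives
$(\lambda-C)\nn{v}^2\le\nn{\nabla_zv}^2+\nn{\mu|z|v}^2+\nn{|z|v}^2$. Hence, for
large $\lambda$, \eqref{eq:vir} implies
\begin{equation}\label{eq:Q}
\Q\le C\nn{\<z\>g}\,\Q^{1/2}+C|\re(Vv,\D v)|.
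\end{equation}
If every $V_b$ is regular, \eqref{eq:ipp} gives
\begin{equation*}
|\re(Vv,\D v)|\le\sup|\nabla_zV|\;\nn{|z|v}\,\nn{v}\le C\lambda^{-1/2}\Q,
\end{equation*}
and the proof is complete.

\smallskip
\noindent{\bf Third step.} We treat singular interactions, so $W$ is now
quadratic. Let $r_j=2^j$ for $j\ge0$. Take a partition of unity
$\sum\eta_j(z)^2=1$, with $\eta_j$ supported in $\{r_j/2\le\<z\>\le2r_j\}$ and
$|\d^\gamma\eta_j|\le C_\gamma r_j^{-|\gamma|}$. We write $\nn{\cdot}_j$ and $\Q_j$
for the norm and the form $\Q$ restricted to this shell. Let $\mu_j$ be the value
of $\mu$ at $\<z\>=r_j$. On the shell, $\mu$ is comparable to $\mu_j$ and
$|\mu^2-\mu_j^2|\le C\e\mu_j$. By \eqref{eq:conj},
\begin{equation*}
(P+\mu_j^2|z|^2)(\eta_jv)=\eta_j\big(g+(\mu_j^2-\mu^2)|z|^2v+2\mu\D v
+\dot\mu v\big)+2\nabla\eta_j\cdot\nabla_zv+v\Delta\eta_j.
\end{equation*}
Lemma~\ref{lem:KY2} then yields
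\begin{equation*}
\nn{\rho\eta_jv}^2\le C\nn{v}_j\Big((1+\mu_j+\e\mu_jr_j^2)\nn{v}_j
+\mu_j\nn{\D v}_j+r_j^{-1}\nn{\nabla_zv}_j+\nn{g}_j\Big).
\end{equation*}
Let $\theta_j=\min(r_j,\mu_j^{-1})$ and $\delta=\e+\lambda^{-1/4}$. We have
$\theta_j\le r_j$ and $\theta_j\mu_j\le\min(1,(r_j\mu_j)^{1/2})$. We also have
$r_j\nn{v}_j^2\le C\lambda^{-1/2}\Q_j$. Therefore
\begin{equation}\label{eq:shell}
\theta_j\nn{\rho\eta_jv}^2\le C\delta\Q_j+C\Q_j^{1/2}\nn{g}_j
\le C\delta\Q_j+C\delta^{-1}\nn{g}_j^2.
\end{equation}

If $\mu_j\ge1/r_j$, we leave $V$ undifferentiated:
\begin{equation*}
|(\eta_j^2Vv,\D v)|\le C\nn{\rho\eta_jv}\,\nn{\D v}_j
\le C\delta^{1/2}\Q_j+C\delta^{-1/2}\theta_j\nn{\rho\eta_jv}^2.
\end{equation*}
If $\mu_j<1/r_j$, we use \eqref{eq:ipp} with $f=\eta_j^2V$. This is legitimate,
since almost every line in a given direction avoids the singularities of $V$, and
$|\nabla V|\le C\rho^2$. We get
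\begin{equation*}
|\re(\eta_j^2Vv,\D v)|\le Cr_j\nn{\rho\eta_jv}^2+C\nn{v}_j^2
\le C\theta_j\nn{\rho\eta_jv}^2+C\lambda^{-1}\Q_j.
\end{equation*}
Inserting \eqref{eq:shell} and summing over $j$, we find
$|\re(Vv,\D v)|\le C\delta^{1/2}\Q+C_\delta\nn{g}^2$. For $\e$ small and $R$
large, the first term is absorbed in \eqref{eq:Q}.
\end{proof}

\section{Mourre estimates}\label{sec:mourre}

In this section and the next, every $V_b$ is regular and $Z$ is repulsive. We
write $x=(z,x')\in Z\oplus Z^\perp$, and $\xi$ is the variable dual to $z$. All
pseudo-differential operators act in $z$, with $(t,x')$ as parameters, and $a^w$
is the Weyl quantization of $a$.

\subsection{Conjugate operator}

Let $\Xi=(1+|z|^2+|\xi|^2)^{1/2}$. The symbol \eqref{eq:alpha} satisfies
\begin{equation*}
\tau:=\tanh\alpha(z,\xi)=\frac{2z\cdot\xi}{\Xi^2}.
\end{equation*}
Let $h=|\xi|^2+W(t,z,x')-W(t,0,x')$. Its Poisson bracket with $\tau$ is
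\begin{equation*}
\{h,\tau\}=\frac{4|\xi|^2-2z\cdot\nabla_zW}{\Xi^2}
-\tau\,\frac{4z\cdot\xi-2\xi\cdot\nabla_zW}{\Xi^2}.
\end{equation*}
By \eqref{eq:rep}, there are $c_0,\tau_0>0$ and $\Lambda_0\ge4$ such that
\begin{equation}\label{eq:tau}
\{h,\tau\}\ge c_0\qquad\text{if }|\tau|\le2\tau_0\text{ and }\<z\>\ge\Lambda_0/2.
\end{equation}
When $W$ is not quadratic, we do not know the sign of this bracket for large
$|\tau|$. We therefore flatten $\tau$ in that region, and we obtain positivity
there from the motion of $\<z\>$.

Fix a smooth, odd, non-decreasing function $S$, with $S'>0$ on $[-\tau_0,\tau_0]$
and $\supp S'\subset[-2\tau_0,2\tau_0]$. Fix a smooth non-decreasing function
$\chi$, equal to $0$ on $[0,1/2]$ and to $1$ on $[4,\infty[$, with $\chi'>0$ on
$]1/2,4[$. Our conjugate operator is
\begin{equation*}
M_\Lambda=\chi_\Lambda\,S(\tau)^w\chi_\Lambda,\qquad
\chi_\Lambda=\chi(\<z\>/\Lambda).
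\end{equation*}

As in \cite{BCHM}, we use the Weyl calculus for the $\sigma$-temperate metric
$\mathbf g=|dz|^2+\Xi^{-2}|d\xi|^2$, whose Planck function is $\Xi^{-1}$. We need
three facts from \cite[Theorems~18.5.4, 18.6.3 and 18.6.7]{Ho}:
\begin{itemize}
\item each term of the composition formula gains a factor $\Xi^{-1}$, and only odd
terms occur in a commutator;
\item symbols in $S(1,\mathbf g)$ give bounded operators;
\item if $0\le a\in S(\Xi,\mathbf g)$, then $a^w$ is bounded from below.
\end{itemize}
All bounds depend on finitely many seminorms. We have
$h\in S(\Xi^2,\mathbf g)$, $\nabla_zW\in S(\Xi,\mathbf g)$ and
$\chi_\Lambda\in S(1,\mathbf g)$, uniformly in $(t,x',\Lambda)$. The symbol
$S(\tau)$ belongs to $S(1,\mathbf g)$, and its first derivatives belong to
$S(\Xi^{-1},\mathbf g)$. In particular $M_\Lambda$ is uniformly bounded.

\subsection{The commutator}

\begin{prop}\label{prop:mourre}
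There are $c_1,C>0$ such that, for all $t$ and all $\Lambda\ge\Lambda_0$, the
commutator $[H(t),M_\Lambda]$ is bounded and
\begin{equation*}
i[H(t),M_\Lambda]\ge c_1\one_{\{\Lambda\le\<z\>\le2\Lambda\}}
-C\<z\>^{-1}\one_{\{\<z\>\ge\Lambda/4\}}.
\end{equation*}
\end{prop}

\begin{proof}
The operators $\Delta_{x'}$ and $W(t,0,x')$ commute with $M_\Lambda$. The symbol
of $M_\Lambda$ is $\chi_\Lambda^2S(\tau)$ modulo $S(\Xi^{-2},\mathbf g)$, because
the first order terms cancel. Hence $i[H_0(t),M_\Lambda]=p^w+r^w$, with
$r\in S(\Xi^{-1},\mathbf g)$ and
\begin{equation*}
p=\{h,\chi_\Lambda^2S(\tau)\}
=(\chi^2)'\Big(\frac{\<z\>}\Lambda\Big)\frac{\Xi^2}{\Lambda\<z\>}\,\tau S(\tau)
+\chi_\Lambda^2\,S'(\tau)\{h,\tau\}.
\end{equation*}
Since $S$ is odd, $\Xi^2\tau S(\tau)$ is the product of
$(z\cdot\xi)^2\Xi^{-2}$ and a smooth function of $\tau$. So
$p\in S(1,\mathbf g)$ uniformly.

Both terms of $p$ are non-negative, the second one by \eqref{eq:tau}. Choose
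$\theta\in C_0^\infty(]1/2,4[)$ equal to $1$ on $[1,2]$, and set
$\theta_\Lambda=\theta(\<z\>/\Lambda)$. On the support of $\theta_\Lambda$ we have
$p\ge c\,(\tau S(\tau)+S'(\tau))\geq c'>0$. Thus
$q=p-c_1\theta_\Lambda^2\ge0$ for some $c_1>0$. The symbol $\<z\>q$ is
non-negative and belongs to $S(\Xi,\mathbf g)$. Also,
$\<z\>^{1/2}(q+r)^w\<z\>^{1/2}-(\<z\>q)^w$ is bounded. Therefore
\begin{equation}\label{eq:m0}
i[H_0(t),M_\Lambda]\ge c_1\theta_\Lambda^2-C\<z\>^{-1}.
\end{equation}

We turn to $V$. Let $K(z,z')$ be the kernel of $S(\tau)^w$, and set $y=z-z'$,
$\bar z=(z+z')/2$ and $k=\dim Z$. The functions
$\xi\mapsto S(\tau(\bar z,\<\bar z\>\xi))$ form a bounded family of standard
symbols of order zero. So, for every $L$ and for $y\neq0$,
\begin{equation*}
|K(z,z')|\le C_L|y|^{-k}(1+\<\bar z\>|y|)^{-L}.
\end{equation*}
The kernel of $\<z\>^{1/2}[V,S(\tau)^w]\<z\>^{1/2}$ is then bounded by
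\begin{equation*}
C_L\sup|\nabla_zV|\;\<\bar z\>\<y\>\,|y|^{1-k}(1+\<\bar z\>|y|)^{-L}.
\end{equation*}
There is no contribution from the diagonal, as one sees by first truncating the
symbol in $\xi$. For large $L$ this bound is uniformly integrable in $z$ and in
$z'$; for $|y|\leq1$, use that $\<\bar z\>$, $\<z\>$ and $\<z'\>$ are comparable.
By Schur's test, $i[V,M_\Lambda]\ge-C\<z\>^{-1}$. Hence \eqref{eq:m0} also holds
with $H(t)$ in place of $H_0(t)$.

Finally, let $\widetilde\chi(z)$ be a smooth function with values in $[0,1]$, equal
to $1$ near $\supp\chi_\Lambda$ and to $0$ for $\<z\>\le\Lambda/4$. Since $H(t)$ is
local, $[H(t),M_\Lambda]=\widetilde\chi[H(t),M_\Lambda]\widetilde\chi$. The
proposition follows.
\end{proof}

\section{Asymptotic completeness}\label{sec:ac}

\subsection{Local decay}

\begin{proof}[Proof of Theorem~\ref{th:ld}]
Let $\|\psi\|=1$, $\psi(t)=U(t,0)\psi$ and $T>0$. Set
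\begin{equation*}
E(\Lambda)=\sup_{\Lambda'\ge\Lambda}\int_{-T}^T
\big\|\one_{\{\Lambda'\le\<z\>\le2\Lambda'\}}\psi(t)\big\|^2dt\le2T.
\end{equation*}
We have to bound $E(1)$ independently of $T$.

\smallskip
\noindent{\bf First step.} The operators $M_\Lambda$ and $U_0(t,s)$ preserve
$\S(X)$, and the commutator is bounded. Together with \eqref{eq:duh}, this shows
that $(M_\Lambda\psi(t),\psi(t))$ is absolutely continuous, with derivative
$(i[H(t),M_\Lambda]\psi(t),\psi(t))$. Integrate Proposition~\ref{prop:mourre} over
$[-T,T]$, and split the error term into dyadic shells. This gives
$E(\Lambda)\le C+C\Lambda^{-1}E(\Lambda/4)$ for $\Lambda\ge\Lambda_0$. After seven
iterations,
\begin{equation}\label{eq:ext}
E(\Lambda)\le C+C\Lambda^{-7}E(1),\qquad \Lambda\ge4^7\Lambda_0.
\end{equation}

\smallskip
\noindent{\bf Second step.} Let $\beta$ be smooth with values in $[0,1]$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty[$, and set
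$\beta_\Lambda=\beta(\<z\>/\Lambda)$. Let $\zeta\in C_0^\infty(]-T-1,T+1[;[0,1])$
be equal to $1$ on $[-T,T]$, with $|\zeta'|\le2$. We apply
Proposition~\ref{prop:carl} to
\begin{equation*}
u=\zeta(t)\,G\beta_\Lambda\psi(t),\qquad G=\<D_z/K\>^{-1},\qquad K=\Lambda^3.
\end{equation*}
On the one hand,
\begin{equation*}
\nn{\zeta\beta_\Lambda\psi}^2=\nn{u}^2+K^{-2}\nn{\nabla_zu}^2
\le\nn{u}^2+\nn{\nabla_zu}^2.
\end{equation*}
On the other hand,
\begin{equation*}
Pu=i\zeta'G\beta_\Lambda\psi
+\zeta G\big(2\operatorname{div}_z(\psi\nabla\beta_\Lambda)
-\psi\Delta\beta_\Lambda\big)-\zeta[W+V,G]\beta_\Lambda\psi.
\end{equation*}
On the weighted space $\<z\>^{-1}L^2$, the operators $G$ and $K^{-1}G\nabla_z$ are
uniformly bounded. So, after multiplication by $\<z\>$, the first two terms have
norms at most $C\Lambda$ and $CK(1+E(\Lambda))^{1/2}$.

For the third term, recall that $G$ is the convolution with $K^kG_1(Ky)$, where
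$k=\dim Z$ and the Bessel kernel $G_1$ is integrable and decays exponentially. If
$\<z-y\>\le2\Lambda$, then \eqref{eq:rep} gives
\begin{equation*}
\<z\>\,\big|(W+V)(t,z,x')-(W+V)(t,z-y,x')\big|\le C\Lambda^2|y|\<y\>^2.
\end{equation*}
By Young's inequality, the third term contributes at most
$C\Lambda^2K^{-1}\nn{\zeta\beta_\Lambda\psi}$. For large $\Lambda$ this is absorbed
by the left hand side. We obtain
\begin{equation}\label{eq:int}
\int_{-T}^T\|\beta_\Lambda\psi(t)\|^2dt\le C\Lambda^6\big(1+E(\Lambda)\big).
\end{equation}

\smallskip
\noindent{\bf Third step.} The shells with $\Lambda'\le\Lambda/2$ are controlled by
\eqref{eq:int}, and the other ones by $E(\Lambda/2)$. With \eqref{eq:ext} this
gives
\begin{equation*}
E(1)\le C\Lambda^6\big(1+E(\Lambda/2)\big)\le C\Lambda^6+C\Lambda^{-1}E(1).
\end{equation*}
Since $E(1)$ is finite, it remains to fix $\Lambda$ large. The constants in the
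proof, including the one in Proposition~\ref{prop:carl} for regular interactions,
depend only on the quantities listed in the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ac} in case (i)}

We use Kato's smoothness argument \cite{Ka}. Fix $b$ and a repulsive subspace
$Z\subset X^b$. Since $|x^b|\ge|z|$, we have $|V_b(t,x^b)|\le v_b(|z|)$. The
function $v_b$ is bounded and non-increasing, so \eqref{eq:SR} gives
$\sum_{j\ge0}v_b(2^j)<\infty$. Applying Theorem~\ref{th:ld} with and without $V$,
we get
\begin{equation*}
\int_\R\Big(\big\||V_b|^{1/2}U(t,0)\psi\big\|^2
+\big\||V_b|^{1/2}U_0(t,0)\psi\big\|^2\Big)dt\le C\|\psi\|^2.
\end{equation*}
Let $\Omega(t)=U(0,t)U_0(t,0)$. By \eqref{eq:duh} and the Cauchy--Schwarz
inequality,
\begin{equation*}
\big|\big((\Omega(t)-\Omega(s))\psi,\varphi\big)\big|\le C\|\varphi\|\sum_b
\Big(\int_s^t\big\||V_b|^{1/2}U_0(\sigma,0)\psi\big\|^2d\sigma\Big)^{1/2}.
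\end{equation*}
So $\Omega(t)$ converges strongly as $t\to\pm\infty$. Exchanging $U$ and $U_0$
shows the same for $\Omega(t)^*$. The two limits are isometries and are adjoint to
each other, hence they are unitary. \qed

\section{Asymptotic velocity}\label{sec:av}

From now on $W=x\cdot Qx$, and the interactions may be singular. The short range
condition is not used in this section. We choose orthonormal coordinates that
diagonalize $Q$, such that the negative eigenvalues are
$-\om_1^2,\dots,-\om_{n_-}^2$ with $\om_j>0$. This identifies $X_-$ with
$\R^{n_-}$.

\subsection{Linear observables}

Let $\ell$ be a real linear combination of the $x_j$ and the $D_j$, and let
$|\ell|$ be the norm of its vector of coefficients. Then
$\ell_s=e^{isH_0}\ell e^{-isH_0}$ is of the same form. The two operators that
enter \eqref{eq:alpha} are
\begin{equation*}
a_j=D_j+\om_jx_j,\qquad \widetilde a_j=D_j-\om_jx_j,\qquad j\le n_-.
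\end{equation*}
They satisfy $(a_j)_s=e^{2\om_js}a_j$ and
$(\widetilde a_j)_s=e^{-2\om_js}\widetilde a_j$. For $j>n_-$ we have
$|(x_j)_s|\le C\<s\>$.

\begin{lem}\label{lem:weyl}
For $s\le t$,
\begin{equation*}
\big\|U(0,t)e^{i\ell_{-t}}U(t,0)-U(0,s)e^{i\ell_{-s}}U(s,0)\big\|
\le C\int_s^{t+1}|\ell_{-\sigma}|\,d\sigma.
\end{equation*}
\end{lem}

\begin{proof}
Let $\psi_1(t)$ and $\psi_2(t)$ be solutions. Up to a unimodular factor,
$e^{i\ell_{-t}}$ acts by $f(x)\mapsto f(x+y(t))$, with $|y(t)|\le|\ell_{-t}|$. By
\eqref{eq:duh}, the derivative of $(e^{i\ell_{-t}}\psi_1(t),\psi_2(t))$ has modulus
at most
\begin{equation*}
\int|V(t,x)-V(t,x+y(t))|\,|\psi_1(t,x+y(t))|\,|\psi_2(t,x)|\,dx
\le C|\ell_{-t}|\,\|\rho\psi_1(t)\|\,\|\rho\psi_2(t)\|,
\end{equation*}
where we used \eqref{eq:Vrho}. On an interval of length one, the values of
$|\ell_{-t}|$ are comparable to each other. We conclude by applying \eqref{eq:KYU}
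on each such interval.
\end{proof}

Apply the lemma to $\delta\ell_t$ between the times $0$ and $t\ge0$. For
$\delta\in\R$ we get
\begin{equation}\label{eq:mod}
\|(e^{i\delta\ell}-1)U(t,0)\psi\|\le\|(e^{i\delta\ell_t}-1)\psi\|
+C|\delta|\,\|\psi\|\int_{-1}^t|\ell_s|\,ds.
\end{equation}
If $\varphi\in\S(X)$, we can divide by $\delta$ and let $\delta\to0$. Thus
$U(t,0)\varphi\in D(\ell)$ and
\begin{equation}\label{eq:mom}
\|\ell\,U(t,0)\varphi\|\le C_\varphi\int_{-1}^t|\ell_s|\,ds.
\end{equation}

\subsection{The asymptotic observables}

The operators $a_j$ commute with each other. Let
$a(t)=(e^{-2\om_jt}a_j)_{j\le n_-}$. By Lemma~\ref{lem:weyl},
$U(0,t)e^{i\sigma\cdot a(t)}U(t,0)$ converges in norm as $t\to+\infty$, locally
uniformly in $\sigma\in\R^{n_-}$. The limit is a strongly continuous unitary
representation of $\R^{n_-}$. So there is a vector $a^+$ of commuting self-adjoint
operators such that
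\begin{equation}\label{eq:aplus}
\big\|e^{i\sigma\cdot a^+}-U(0,t)e^{i\sigma\cdot a(t)}U(t,0)\big\|
\le C\sum_j|\sigma_j|e^{-2\om_jt},\qquad t\ge0.
\end{equation}
Let $\om_0=\min\om_j$. By Fourier inversion, for $f\in C_0^\infty(\R^{n_-})$,
\begin{equation}\label{eq:f}
\|U(t,0)f(a^+)-f(a(t))U(t,0)\|\le C_fe^{-2\om_0t}.
\end{equation}

A cluster that stays bound would correspond to a vanishing component of $a^+$. The
Carleman estimate rules this out.

\begin{prop}\label{prop:ker}
If $e\in X_-$ is an eigenvector of $Q$, then $\ker(e\cdot a^+)=\{0\}$.
\end{prop}

\begin{proof}
We may assume that $|e|=1$ and $Qe=-\om^2e$. The line $Z=\R e$ is repulsive. Let
$z=e\cdot x$, $a_e=D_z+\om z$ and $\widetilde a_e=D_z-\om z$. Suppose that
$(e\cdot a^+)\psi=0$ with $\|\psi\|=1$, and let $\psi(t)=U(t,0)\psi$. Taking
$\sigma=\delta e^{2\om t}e$ in \eqref{eq:aplus}, we get
$\|(e^{i\delta a_e}-1)\psi(t)\|\le C|\delta|$. Hence
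\begin{equation}\label{eq:abound}
\|a_e\psi(t)\|\le C,\qquad t\ge0.
\end{equation}
Next, \eqref{eq:mod} with $\ell=\widetilde a_e$ gives
$\limsup_{t\to+\infty}\|(e^{i\delta\widetilde a_e}-1)\psi(t)\|\le C|\delta|$. The
operator $e^{2i\om\delta z}$ equals $e^{i\delta a_e}e^{-i\delta\widetilde a_e}$ up
to a constant phase of size $O(\delta^2)$. Therefore
\begin{equation*}
\limsup_{t\to+\infty}\|(e^{i\delta z}-1)\psi(t)\|\le C|\delta|,\qquad|\delta|\le1.
\end{equation*}
For $L\ge1$ we have
$\min(|z|,L)^2\le CL^3\int_0^{1/L}|e^{i\delta z}-1|^2d\delta$. By Fatou's lemma,
\begin{equation}\label{eq:tight}
\limsup_{t\to+\infty}\|\min(|z|,L)\psi(t)\|\le C,
\end{equation}
with $C$ independent of $L$.

We now cut off on the logarithmic scale. With $\beta$ as in Section~\ref{sec:ac},
let $B_L(z)=\beta(2\ln\<z\>/\ln L)$. This function equals $1$ for
$\<z\>\le L^{1/2}$, vanishes for $\<z\>\ge L$, and satisfies
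$\<z\>(|B_L'|+|B_L''|)\le C/\ln L$. Let $L$ be large. By \eqref{eq:abound} and
\eqref{eq:tight}, for all large $t$,
\begin{equation*}
\|B_L\psi(t)\|\ge\tfrac12,\qquad
\|\<z\>B_L\psi(t)\|+\|\one_{\{\<z\>\le L\}}\d_z\psi(t)\|\le C.
\end{equation*}
Take $0\neq\zeta\in C_0^\infty(]1,2[)$ and $u=\zeta(t/T)B_L\psi(t)$. We have
$\rho u\in L^2$ by \eqref{eq:KYU}, and
\begin{equation*}
Pu=iT^{-1}\zeta'(t/T)B_L\psi+\zeta(t/T)\big(2B_L'\d_z\psi+B_L''\psi\big).
\end{equation*}
For large $T$, Proposition~\ref{prop:carl} gives $T\le CT^{-1}+CT(\ln L)^{-2}$,
with $C$ independent of $L$ and $T$. This is impossible if $L$, and then $T$, are
large.
\end{proof}

\subsection{Propagation estimates}

Let $\eta\in X$ be a unit vector that is not orthogonal to $X_-$. Set
\begin{equation*}
\om(\eta)=\max\{\om_j\,;\ j\le n_-,\ \eta_j\ne0\},\qquad
\mathcal O_\eta=\Big\{\sigma\in\R^{n_-};\ \sum_{\om_j=\om(\eta)}
\eta_j\sigma_j\ne0\Big\}.
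\end{equation*}
By Proposition~\ref{prop:ker}, $\one_{\mathcal O_\eta}(a^+)=\one$. So, if
$\mathcal O$ is a finite intersection of such sets, the vectors
\begin{equation}\label{eq:dense}
\psi=f(a^+)\varphi,\qquad f\in C_0^\infty(\mathcal O),\quad\varphi\in\S(X),
\end{equation}
are dense in $L^2(X)$.

\begin{prop}[Minimal velocity estimate]\label{prop:min}
Let $\psi$ be as in \eqref{eq:dense}, with $\mathcal O\subset\mathcal O_\eta$, and
let $0<\gamma<2\om(\eta)$. There are $C,\kappa>0$ such that
\begin{equation*}
\big\|\one_{\{|\eta\cdot x|\le e^{\gamma t}\}}U(t,0)\psi\big\|\le Ce^{-\kappa t},
\qquad t\ge0.
\end{equation*}
\end{prop}

\begin{proof}
Write $\om=\om(\eta)$. Since $x_j=(a_j-\widetilde a_j)/2\om_j$ for $j\le n_-$, we
have $\eta\cdot x=\Gamma_t(a(t))+\ell$, where
\begin{equation*}
\Gamma_t(\sigma)=\sum_{j\le n_-}\frac{\eta_j}{2\om_j}e^{2\om_jt}\sigma_j,\qquad
\ell=-\sum_{j\le n_-}\frac{\eta_j}{2\om_j}\widetilde a_j+\sum_{j>n_-}\eta_jx_j.
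\end{equation*}
Here $|\ell_s|\le C\<s\>$ for $s\ge-1$. So $\varphi(t)=U(t,0)\varphi$ satisfies
$\|\ell\varphi(t)\|\le C\<t\>^2$, by \eqref{eq:mom}.

For large $t$ we have $|\Gamma_t|\ge ce^{2\om t}$ on $\supp f$. Hence
$f_t=f/\Gamma_t$ and its gradient are $O(e^{-2\om t})$. The commutators
$[\ell,a_j]$ are constants, so $[\ell,f_t(a(t))]=O(e^{-2\om t})$ as well. Now
\begin{equation*}
f(a(t))\varphi(t)=(\eta\cdot x)f_t(a(t))\varphi(t)-f_t(a(t))\ell\varphi(t)
-[\ell,f_t(a(t))]\varphi(t).
\end{equation*}
On the set $\{|\eta\cdot x|\le e^{\gamma t}\}$, the right hand side has norm at
most $C(e^{\gamma t}+\<t\>^2)e^{-2\om t}$. We conclude with \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:av}]
(i) Choose a unit vector $\eta\in Y$ with $\om(\eta)=\om(Y)$. By
Proposition~\ref{prop:min} and density,
$\one_{\{|\pi_Yx|\le e^{\gamma t}\}}U(t,0)\to0$ strongly for $\gamma<2\om(Y)$. For
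every unit vector $\eta\in Y$ and $s\geq-1$, we have
$|(\eta\cdot x)_s|\le Ce^{2\om(Y)s}$. By \eqref{eq:mom} and density,
$\one_{\{|\pi_Yx|\ge e^{\gamma t}\}}U(t,0)\to0$ strongly for $\gamma>2\om(Y)$.
These two limits give (i).

(ii) When $U(t,0)=e^{-itH}$, the definition of $a^+$ gives
$e^{itH}a_1^+e^{-itH}=e^{2\om_1t}a_1^+$. By Proposition~\ref{prop:ker}, the
operator $A=(2\om_1)^{-1}\ln|a_1^+|$ is well defined and self-adjoint. It satisfies
$e^{itH}Ae^{-itH}=A+t$. By the Stone--von Neumann theorem, $H$ is unitarily
equivalent to a direct sum of copies of the multiplication by the variable on
$L^2(\R)$.
\end{proof}

\section{Completeness in the quadratic case}\label{sec:quad}

\subsection{Proof of Theorem~\ref{th:ac} in case (ii)}

We treat $t\to+\infty$. The other limit follows by complex conjugation, after
replacing $V(t,x)$ by $V(-t,x)$. For each $b$, choose a unit vector
$\eta^b\in X^b$ that is not orthogonal to $X_-$. Let $\psi$ be as in
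\eqref{eq:dense}, with $\mathcal O=\bigcap_b\mathcal O_{\eta^b}$, and let
$\psi(t)=U(t,0)\psi$. Since $|x^b|\ge|\eta^b\cdot x|$, we have
\begin{equation*}
\rho^{-1}|V_b(t,x^b)|\le C\one_{\{|\eta^b\cdot x|\le e^{\om_0t}\}}
+v_b(e^{\om_0t}).
\end{equation*}
Proposition~\ref{prop:min} and \eqref{eq:SR} then show that the numbers
\begin{equation*}
\gamma_m=\Big(\int_m^{m+1}\|\rho^{-1}V\psi(t)\|^2dt\Big)^{1/2},\qquad m=0,1,\dots,
\end{equation*}
are summable. For $m\le s\le t\le m+1$ and $\varphi\in L^2(X)$, \eqref{eq:duh} and
\eqref{eq:KYU} give
\begin{equation*}
\big|\big(U_0(0,t)\psi(t)-U_0(0,s)\psi(s),\varphi\big)\big|
\le\int_s^t\|\rho^{-1}V\psi(\sigma)\|\,\|\rho U_0(\sigma,0)\varphi\|\,d\sigma
\le C\gamma_m\|\varphi\|.
\end{equation*}
So $U_0(0,t)U(t,0)$ converges on a dense set, and therefore strongly.

The results of Section~\ref{sec:av} also apply to the free dynamics, with $a^+=a$,
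and \eqref{eq:KYU} holds for both propagators. We can therefore exchange $U$ and
$U_0$, and find that $U(0,t)U_0(t,0)$ converges strongly. The two limits are
isometries adjoint to each other, so $\Omega^+$ is unitary. \qed

\subsection{Proof of Corollary~\ref{cor:phys}}

For $b=\{i,j\}$, the space $X^b$ consists of the vectors with $\x_i=m_jy$ and
$\x_j=-m_iy$, for some $y\in\R^d$, and with all other components zero.

In case (b), $Q$ acts separately on each particle. So $X_-$ contains a non-zero
vector whose only non-zero component is $\x_i$. Such a vector is not orthogonal to
$X^b$, and condition (ii) of Theorem~\ref{th:ac} holds.

Case (a) is contained in case (b). Indeed, a non-zero harmonic quadratic form
takes both signs, and the Coulomb potential satisfies \eqref{eq:V} because
$\big||y|^{-1}-|y'|^{-1}\big|\le|y-y'|\,|y|^{-1}|y'|^{-1}$.

In case (c), take $Z=X^b$. Then $|z|$ is proportional to $|\x_i-\x_j|$, and
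$|\nabla_zW|$ is proportional to $|\nabla\Phi(t,\x_i)-\nabla\Phi(t,\x_j)|$, which
is at most $C|z|$. Moreover
\begin{equation*}
-z\cdot\nabla_zW=-\frac{m_im_j}{m_i+m_j}\,(\x_i-\x_j)\cdot
\big(\nabla\Phi(t,\x_i)-\nabla\Phi(t,\x_j)\big)\ge c'|z|^2.
\end{equation*}
So $X^b$ is repulsive, and condition (i) holds. \qed

\end{document}
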